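\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\sl #1:}\ }
\title{\bf The Dunne--Schubert Identities by Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the three one-parameter families of Bernoulli number identities by which Dunne and Schubert extended the identities of Miki and of Faber, Pandharipande and Zagier. It consists of one application of the product rule and one comparison of values at $0$ and $1$. It needs no integral, no product of series, no summation formula and no limit, and it treats all admissible complex values of the parameter at once. The same argument proves their two cubic identities and their identity for Euler numbers.
\end{abstract}

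\section{Introduction: Convolution identities of Miki type}

The Bernoulli polynomials $B_k(x)$, and their normalized versions $b_k(x)=B_k(x)/k!$, are given by
\begin{equation}
\frac{te^{xt}}{e^t-1}=\sum_{k=0}^\infty b_k(x)\,t^k .
\label{def}
\end{equation}
We write $B_k=B_k(0)$ and $\bar B_k=B_k(\frac12)$, and likewise $b_k=b_k(0)$ and $\bar b_k=b_k(\frac12)$. It is classical \cite[Ch.~23]{as} that
\begin{equation}
\bar b_k=(2^{1-k}-1)\,b_k\quad (k\ge0),\qquad\qquad b_3=b_5=b_7=\cdots=0 .
\label{classical}
\end{equation}
Let $H_m=1+\frac12+\cdots+\frac1m$. In 1978 Miki discovered a relation between an ordinary and a binomial convolution of Bernoulli numbers.

\head{Theorem 1.1} (Miki \cite{miki}) For integer $n\ge2$,
\begin{equation}
\sum_{k=1}^{n-1}\frac{B_{2k}B_{2n-2k}}{(2k)(2n-2k)}
=\sum_{k=1}^{n-1}\binom{2n}{2k}\frac{B_{2k}B_{2n-2k}}{(2k)(2n-2k)}+\frac{B_{2n}}{n}H_{2n}.
\label{miki}
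\end{equation}

A companion, known as the FPZ identity, arose twenty years later in Gromov--Witten theory.

\head{Theorem 1.2} (Faber, Pandharipande and Zagier \cite{fp}) For integer $n\ge2$,
\begin{equation}
\sum_{k=1}^{n-1}\frac{\bar B_{2k}\bar B_{2n-2k}}{(2k)(2n-2k)}
=\frac1n\sum_{k=1}^{n}\binom{2n}{2k}\frac{B_{2k}\bar B_{2n-2k}}{2k}+\frac{\bar B_{2n}}{n}H_{2n-1}.
\label{fpz}
\end{equation}

Gessel \cite{gessel} found a polynomial identity containing both. Other elementary treatments of Miki's identity include \cite{artamkin,agoh,zagier}.

Guided by a calculation in quantum field theory, Dunne and Schubert \cite{ds} found a third, mixed, identity and embedded all three in families with a continuous parameter $p$. To state their main result, put
\begin{equation}
w_{i,j}=\frac{\Gamma(p+i)\,\Gamma(p+j)}{\Gamma(2p+i+j)}\quad(i,j\ge1),
\qquad h_m=\sum_{k=1}^m w_{k,1},\qquad h_0=0 .
\label{weights}
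\end{equation}
Since $1/\Gamma$ is entire, these numbers are defined for every complex $p\ne-1,-2,\dots$

\head{Theorem 1.3} (Dunne and Schubert \cite[Theorems 4.1--4.3]{ds}) For every such $p$ and every integer $n\ge2$,
\begin{align}
\sum_{k=1}^{n-1}w_{2k,2n-2k}\,b_{2k}b_{2n-2k}
&=2\sum_{k=1}^{n}w_{2k,1}\,b_{2k}b_{2n-2k}+2h_{2n-1}b_{2n},
\label{A}\\
\sum_{k=1}^{n-1}w_{2k,2n-2k}\,\bar b_{2k}\bar b_{2n-2k}
&=2\sum_{k=1}^{n}w_{2k,1}\,b_{2k}\bar b_{2n-2k}+2h_{2n-1}\bar b_{2n},
\label{B}\\
\sum_{k=1}^{n-1}w_{2k,2n-2k}\,b_{2k}\bar b_{2n-2k}
&=2\sum_{k=1}^{n}\frac{1-2^{2k-1}}{2^{2n-1}}\,w_{2k,1}\,b_{2k}b_{2n-2k}+\frac{h_{2n-1}b_{2n}}{2^{2n-1}} .
\label{C}
\end{align}

Multiplying by $\Gamma(2n+2p)$ gives the formulas as printed in \cite{ds}. They are stated there for $p\ge0$, and in Comment 4.3.3 for the negative $p$ at which no gamma factor is singular. One of those factors is $\Gamma(p+1)$, so all these cases are included above.

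The original proof squares two Laplace integrals, changes variables and compares asymptotic expansions, in ten lemmas. The shortest later route we know is that of Crabb \cite{crabb}, who carried it out for $p=0$ and outlined it for general $p$. It starts from a functional equation linking the values of $t/(e^t-1)$ at $sT$, $(1-s)T$ and $T$. One rearranges this equation so that it can be divided by $s(1-s)$, extracts a coefficient in $T$, and integrates over $s$. Fu, Pan and Zhang \cite{fupanzhang} obtain a generalization from a product formula of Carlitz type and the Chu--Vandermonde sum. Dilcher and Vignat \cite{dv} obtain another from umbral calculus and Dirichlet moments, and reach Miki's case by a limit.

Two earlier approaches are closer to ours. Pan and Sun \cite{ps} differentiate a convolution of Bernoulli polynomials, and they also compute its full difference $f(x+1)-f(x)$. That step needs the addition formula for $B_k(x+y)$ and a summation identity of Chu type, which for general $p$ is a binomial sum of beta functions. D.~S.~Kim, T.~Kim and their collaborators \cite{kklk,kk} treat $p=0$ by expanding the convolution $f$ in the basis $B_k(x)$. They find the coefficients from $\int_0^1f$ and from the numbers $f^{(r)}(1)-f^{(r)}(0)$ for all $r$. The ideas of differentiating in $x$ and of comparing the endpoints are thus already in these works.

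Our observation is that the weights (\ref{weights}) obey a Pascal rule which exactly absorbs the product rule. As a result, a first derivative and a single endpoint term settle the matter for all $p$. Sections 2 and 3 contain the complete proof of Theorem 1.3. Sections 4 and 5 apply the argument to the remaining identities derived in \cite{ds}. We claim novelty only for the proofs. Our description of \cite{crabb} relies on the accounts in \cite[\S4]{huang} and \cite{ds}, and we have not seen the text of \cite{artamkin}.

\section{A simple proof by differentiation}

Differentiating (\ref{def}) in $x$ multiplies it by $t$, and its values at $x=1$ and $x=0$ differ by $t$. Call $[f]=f(1)-f(0)$ the \emph{jump} of a polynomial $f$. Then
\begin{equation}
b_0(x)=1,\qquad b_{k+1}'(x)=b_k(x),\qquad [b_1(x)]=1,\qquad [b_k(x)]=0\quad(k\ne1).
\label{rules}
\end{equation}
The relation $\Gamma(z+1)=z\Gamma(z)$, together with $(p+i)+(p+j)=2p+i+j$, gives the second of the rules
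\begin{equation}
w_{i,j}=w_{j,i},\qquad w_{i+1,j}+w_{i,j+1}=w_{i,j}.
\label{pascal}
\end{equation}
This section uses nothing but (\ref{rules}) and (\ref{pascal}). For $m\ge1$ we compare the polynomials
\[
L_m(x)=\sum_{\substack{i+j=m\\ i,j\ge1}}w_{i,j}\,b_i(x)b_j(x),
\qquad
R_m(x)=2\sum_{k=2}^m w_{k,1}\,b_k\,b_{m-k}(x)+2h_{m-1}b_m(x).
\]

\head{Lemma 2.1} For $m\ge1$, both $L_{m+1}'-L_m$ and $R_{m+1}'-R_m$ equal $2w_{m,1}b_m(x)$.

\head{Proof} By the product rule,
\[
L_{m+1}'(x)=\sum_{\substack{i+j=m\\ i,j\ge1}}(w_{i+1,j}+w_{i,j+1})\,b_i(x)b_j(x)+(w_{1,m}+w_{m,1})\,b_m(x),
\]
and (\ref{pascal}) gives the first claim. Differentiating $R_{m+1}$ gives $R_m$ with $h_{m-1}$ replaced by $h_m=h_{m-1}+w_{m,1}$, which is the second. $\square$

\head{Lemma 2.2} For $m\ge3$, both $[L_m]$ and $[R_m]$ equal $2w_{m-1,1}b_{m-1}$.

\head{Proof} Only terms containing $b_1(x)$ can jump. They are $2w_{m-1,1}\,b_{m-1}(x)\,b_1(x)$ in $L_m$ and $2w_{m-1,1}\,b_{m-1}\,b_1(x)$ in $R_m$, and $b_{m-1}(1)=b_{m-1}(0)=b_{m-1}$. $\square$

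\medskip
The last step is the usual uniqueness argument for the Bernoulli polynomials.

\head{Lemma 2.3} Let $D_1,D_2,\dots$ be polynomials such that $D_1=0$, $D_{m+1}'=D_m$ for $m\ge1$, and $[D_m]=0$ for $m\ge3$. Then every $D_m$ is zero.

\head{Proof} If $D_m=0$, then $D_{m+2}$ has degree at most one. Having no jump, it is constant, so its derivative $D_{m+1}$ is zero. $\square$

\head{Theorem 2.1} For all $m\ge1$, $\;L_m(x)=R_m(x)$.

\head{Proof} We have $L_1=R_1=0$. By Lemmas 2.1 and 2.2, Lemma 2.3 applies to $D_m=L_m-R_m$. $\square$

\head{Comment 2.1} For $p\ge0$, the statement of Theorem 2.1 is the case $q=p$ of Theorem 3.1 in the preprint version of \cite{ps}. For $p=0$ it is Gessel's polynomial identity, and in that case Lemma 2.1 also occurs in \cite{ps}.

\head{Comment 2.2} Any weights satisfying (\ref{pascal}) will do. The choice $w_{i,j}=s^i(1-s)^j+s^j(1-s)^i$ gives the coefficient identity which Crabb extracts from the functional equation and then integrates. Applying the argument directly to the weights (\ref{weights}) removes both the functional equation and the integration.

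\section{The three families}

\subsection{The Miki and FPZ families}

\head{Proof of (\ref{A}) and (\ref{B})} In Theorem 2.1 take $m=2n\ge4$, and $x=0$ or $x=\frac12$ respectively. A term with an odd index contains an odd index $\ge3$, so it vanishes by (\ref{classical}). The remaining terms are those of (\ref{A}) and (\ref{B}). $\square$

\head{Comment 3.1} At $p=0$ we have $w_{i,j}=(i-1)!\,(j-1)!/(i+j-1)!$, so $w_{k,1}=1/k$ and $h_m=H_m$. Multiplied by $(2n-1)!$, (\ref{B}) becomes (\ref{fpz}), and (\ref{A}) becomes the same formula without bars. In the latter, the term $k=n$ changes $H_{2n-1}$ into $H_{2n}$. Averaging the other terms under $k\leftrightarrow n-k$ gives (\ref{miki}).

\subsection{The mixed family}

As in \cite{ds}, the third family follows from the first two by polarization.

\head{Proof of (\ref{C})} By (\ref{classical}), $b_i+\bar b_i=2^{1-i}b_i$. Put $\lambda=2^{2-2n}-1$. For $i+j=2n$, expanding $(b_i+\bar b_i)(b_j+\bar b_j)$ gives
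\[
b_i\bar b_j+\bar b_ib_j=\lambda\,b_ib_j-\bar b_i\bar b_j .
\]
Multiply (\ref{A}) by $\lambda$, subtract (\ref{B}), and divide by $2$. Since $w_{i,j}=w_{j,i}$, the left side becomes that of (\ref{C}). So does the right side, because
\[
\tfrac12\bigl(\lambda\,b_{2n-2k}-\bar b_{2n-2k}\bigr)=\frac{1-2^{2k-1}}{2^{2n-1}}\,b_{2n-2k}\qquad(0\le k\le n).\quad\square
\]

This completes the proof of Theorem 1.3. The case $p=0$ of (\ref{C}) is Theorem 3.1 of \cite{ds}.

\section{Cubic convolution identities}

The two cubic identities of \cite{ds} are derived there from two triple integrals. We obtain them as two values of one polynomial identity. Related expansions of multiple products appear in \cite{akkk,dv}.

In this section $p=0$. Put
\[
a_k(x)=\frac{B_k(x)}k,\qquad
c_k=\sum_{\substack{i+j=k\\ i,j\ge2}}\frac{b_ib_j}{ij},\qquad
H_{m,2}=\sum_{1\le i<j\le m}\frac1{ij},\qquad b_{-1}(x)=0,
\]
with empty sums equal to zero. For $m\ge1$ define
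\begin{align*}
U_m(x)&=\frac1{(m-1)!}\sum_{\substack{i+j+l=m\\ i,j,l\ge1}}a_i(x)a_j(x)a_l(x),\\
V_m(x)&=\sum_{k=2}^m\Bigl(3c_k+6H_{m-1}\frac{b_k}{k}\Bigr)b_{m-k}(x)+6H_{m-1,2}\,b_m(x)-\frac14\,b_{m-2}(x).
\end{align*}

\head{Lemma 4.1} For $m\ge1$, $\;U_{m+1}'=U_m+\frac3mL_m$ and $V_{m+1}'=V_m+\frac3mR_m$.

\head{Proof} We have $a_1'(x)=1$ and $a_{k+1}'(x)=k\,a_k(x)$ for $k\ge1$. Hence, with all indices positive,
\[
m!\,U_{m+1}'(x)=\sum_{i+j+l=m}(i+j+l)\,a_i(x)a_j(x)a_l(x)+3\sum_{i+j=m}a_i(x)a_j(x),
\]
which is $m!\,U_m+3(m-1)!\,L_m$. The second formula follows from (\ref{rules}) and
\begin{equation}
H_m=H_{m-1}+\frac1m,\qquad H_{m,2}=H_{m-1,2}+\frac{H_{m-1}}m .\quad\square
\label{harm}
\end{equation}

\head{Lemma 4.2} For $m\ge2$, $\;[U_{m+1}]=[V_{m+1}]$.

\head{Proof} Recall that $a_1(x)=x-\frac12$ and $b_2=\frac1{12}$. Thus $U_3=\frac12(x-\frac12)^3$ has jump $\frac18$, and $[V_3]=\frac38-\frac14=\frac18$.

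Now let $m\ge3$. A term of $U_{m+1}$ has at most two factors $a_1(x)$, and $a_1(x)^2$ has no jump. So only terms with exactly one such factor contribute, and we get
\[
[U_{m+1}]=\frac3{m!}\sum_{\substack{i+j=m\\ i,j\ge2}}\frac{B_iB_j}{ij},
\qquad
[V_{m+1}]=3c_m+6H_m\frac{b_m}{m}.
\]
For odd $m$ both vanish by (\ref{classical}). For even $m$ their equality is (\ref{miki}), proved in Section 3, multiplied by $3/m!$. $\square$

\head{Theorem 4.1} For all $m\ge1$, $\;U_m(x)=V_m(x)$. In particular, for integer $n\ge3$,
\begin{align}
\sum_{\substack{i+j+l=2n\\ i,j,l\ge1}}\frac{B_i(x)B_j(x)B_l(x)}{ijl}
={}&\frac3{2n}\sum_{\substack{k+r+s=n\\ k,r,s\ge1}}\binom{2n}{2k,2r,2s}\frac{B_{2k}B_{2r}B_{2s}(x)}{(2k)(2r)}
\nonumber\\
&+\frac3nH_{2n}\sum_{k=1}^{n-1}\binom{2n}{2k}\frac{B_{2k}B_{2n-2k}(x)}{2k}
\nonumber\\
&+\frac3{2n^2}\sum_{k=1}^{n-1}\binom{2n}{2k}\frac{B_{2k}}{2k}\bigl(B_{2n-2k}-B_{2n-2k}(x)\bigr)
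\nonumber\\
&+\frac3{2n^2}H_{2n-1}\bigl(B_{2n}-B_{2n}(x)\bigr)
\nonumber\\
&+6H_{2n,2}\frac{B_{2n}(x)}{2n}-\frac{2n-1}4B_{2n-2}(x).
\label{cubic}
\end{align}

\head{Proof} We have $U_1=V_1=0$. By Theorem 2.1 and Lemmas 4.1 and 4.2, Lemma 2.3 applies to $D_m=U_m-V_m$.

For (\ref{cubic}), take $m=2n$ and multiply by $(m-1)!$. Only even $k$ contribute to $V_m$. The terms $3c_kb_{m-k}(x)$ with $k<m$ give the first line. Since $\frac1{ij}=\frac1m(\frac1i+\frac1j)$ when $i+j=m$, the summand $k=m$ gives
\[
\frac3{2n^2}\sum_{k=1}^{n-1}\binom{2n}{2k}\frac{B_{2k}B_{2n-2k}}{2k}+\frac3{2n^2}H_{2n-1}B_{2n}.
\]
In the other terms substitute $H_{m-1}=H_m-1/m$ and $H_{m-1,2}=H_{m,2}-H_{m-1}/m$ from (\ref{harm}). This produces the rest of (\ref{cubic}). $\square$

\head{Comment 4.1} At $x=\frac12$ all terms with an odd index on the left of (\ref{cubic}) vanish. What remains is the cubic FPZ identity, Theorem 5.3 of \cite{ds}, term for term.

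\head{Comment 4.2} At $x=0$ the third and fourth lines of (\ref{cubic}) vanish. On the left, odd indices survive only in the three permutations of $(1,1,2n-2)$, which contribute $\frac34B_{2n-2}/(2n-2)$. Moving this to the right turns the last term into
\[
-\Bigl(n^2-\frac32n+\frac54\Bigr)\frac{B_{2n-2}}{2n-2}.
\]
The result is Theorem 5.2 of \cite{ds}. Symmetrizing its two sums gives Gessel's cubic identity \cite{gessel}.

\section{Conclusions}

The proof accounts for each part of Theorem 2.1. The harmonic term accumulates the boundary terms of the product rule, and the sum on the right records the jumps of $b_1(x)$. The parameter $p$ is free because the weights enter only through (\ref{pascal}).

Lemma 2.3 also yields the relation between Euler and Bernoulli numbers in Section 6 of \cite{ds}. Let $e_k(x)=E_k(x)/k!$ be the coefficient of $t^k$ in $2e^{xt}/(e^t+1)$. Then $e_0(x)=1$ and $e_{k+1}'(x)=e_k(x)$, and $e_k(1)=-e_k(0)$ for $k\ge1$. Put
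\[
D_m(x)=\sum_{\substack{i+j=m\\ i,j\ge1}}w_{i,j}\,e_{i-1}(x)e_{j-1}(x)+4\sum_{k=2}^mw_{k,1}\,e_{k-1}(0)\,b_{m-k}(x).
\]
Here $D_1=0$, and $D_{m+1}'=D_m$ by (\ref{pascal}). For $m\ge3$, only the terms with $i=1$ or $j=1$ jump in the first sum. Their total jump is $-4w_{m-1,1}e_{m-2}(0)$, which the term $k=m-1$ of the second sum cancels. Hence $D_m=0$ for all $m$.

Now take $p=0$, $m=2n$ and $x=\frac12$. We use the classical values $E_k(\frac12)=2^{-k}E_k$ and $E_{k-1}(0)=-2(2^k-1)B_k/k$, where the Euler numbers $E_k$ vanish for odd $k$ \cite[Ch.~23]{as}. For $n\ge1$ this gives
\begin{equation}
\sum_{k=1}^nE_{2k-2}E_{2n-2k}=\frac{2^{2n-1}}n\sum_{k=1}^n\binom{2n}{2k}\frac{2^{2k}-1}{k}\,B_{2k}\bar B_{2n-2k}.
\end{equation}
Since $2^{2n-1}\bar B_{2n-2k}=2^{2k}(1-2^{2n-2k-1})B_{2n-2k}$, this is the identity of \cite{ds}.

\end{document}
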